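# A short proof that bonus–penalty payments elicit pairwise comparisons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Feng and Yu proved that their bonus–penalty mechanism for pairwise comparisons is symmetrically strongly truthful under Bayesian strong stochastic transitivity. We give a short proof from the definitions. When an agent's peers use a common strategy, her expected payment is the product of the slope of her strategy, the slope of theirs, and a positive constant. The whole theorem follows from this identity, with no posterior calculation and no case analysis of equilibria. We also give short proofs of their theorems on uniformly dominant signals and Ising networks, the latter under a weaker hypothesis.

## 1. The theorem

We use the model of Chen, Feng and Yu [1].

**Signals.** A state $\theta$ is drawn from a common prior. Each agent $i$ is assigned an ordered pair $(a,b)$ of distinct items. She observes a signal $S_i\in\{-1,1\}$, where $1$ means that $a$ is preferred to $b$. Given $\theta$, the signals are independent and $\mathbb E[S_i\mid\theta]=q_\theta(a,b)$.

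The model is *Bayesian SST* if the following hold for all $\theta$ and all distinct items $a,b,c$.

- **Antisymmetry and no ties:** $q_\theta(a,b)=-q_\theta(b,a)\ne0$.
- **A priori similarity:** $\mathbb E[q_\theta(a,b)]=0$. Thus every signal has mean zero.
- **Strong stochastic transitivity (SST):** if $q_\theta(a,b)>0$ and $q_\theta(b,c)>0$, then $q_\theta(a,c)$ exceeds both.

In the notation of [1], $q_\theta(a,b)=2\Pr[T_\theta(a,b)=1]-1$. The antisymmetry relation has a sign misprint in Section 2.1 of [1]. The form above is the one used in its examples and proofs.

**Mechanism.** The assignment is *admissible* if each agent $i$, holding $(a,b)$, has two peers $j$ and $k$ holding $(c,b)$ and $(c,a)$ respectively, for some third item $c$. Fix such peers for each agent. Given reports $R_i\in\{-1,1\}$, the mechanism pays agent $i$

$$M_i=R_i(R_j-R_k).$$

**Strategies.** A strategy is a random map from an agent's signal to her report. Agents randomize independently of one another and of the signals, and they maximize expected payment. *Truth-telling* is $R=S$, and *flipping* is $R=-S$. These are the two permutation strategies. A profile is *symmetric* if all agents use the same strategy.

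**Theorem 1.** *For every Bayesian SST model and every admissible assignment:*

1. *Truth-telling is a strict Bayesian Nash equilibrium, and it gives every agent a positive expected payment.*
2. *In every symmetric profile, each agent's expected payment is at most her payment under truth-telling. Equality holds exactly when all agents tell the truth or all agents flip.*

This contains the main theorem of [1] (Theorem 1 there). That theorem states that truth-telling is an equilibrium and makes the comparison in part 2 for symmetric *equilibria*.

## 2. Previous work and what is new

The payment rule is due to Dasgupta and Ghosh [3], who used it for batches of independent tasks. Shnayder, Agarwal, Frongillo and Parkes [4] greatly simplified the analysis of that setting. Their results concern independent, identically distributed tasks and do not cover overlapping comparisons. The recent work of Chen, Feng, Schoenebeck and Yu [2] on ordinal elicitation treats a different mechanism under different assumptions.

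The only earlier proof of the main theorem that I know is the original one [1, Section 4 and Appendix C]. The main contribution of this note is a simpler proof. The two compare as follows.

| Component of the proof in [1] | Here |
|---|---|
| A sign inequality from SST (Claim C.1) | Proved in Step 1 |
| Uniform dominance, derived by computing posteriors (Definition 4.1, Lemma 4.2) | Not needed |
| Three payoff computations, against truthful, uninformed and general peers (Lemmas 4.3–4.5) | The one-line identity (1) |
| Classification of the mixed and pure symmetric equilibria | Replaced by $v^2\le1$ |

The ingredients have precedents. The sign inequality is a form of the classical substitutability property of Tversky and Russo [6], and our check of it is essentially the one in [1]. The slope of a strategy is the determinant of its $2\times2$ transition matrix, and Kong [5] factors multi-task payments through such determinants. Within [1], the proof of Lemma 4.5 reaches a conditional form of (1) by summing over signals and reports, but uses it only to locate best responses. Appendix A of [1] bounds the payments of symmetric profiles under uniform dominance, without determining the equality case.

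Section 3 is the complete proof of Theorem 1 and uses no outside result. Section 4 reproves Theorems 2 and 3 of [1].

## 3. Proof of Theorem 1

Fix an agent $i$ holding $(a,b)$, with peers $j$ and $k$ holding $(c,b)$ and $(c,a)$. Her expected payment under truth-telling is

$$\Delta=\mathbb E[S_i(S_j-S_k)].$$

**Step 1: $\Delta>0$.** Put $x=q_\theta(a,b)$, $y=q_\theta(c,b)$ and $z=q_\theta(c,a)$. By conditional independence, $\Delta=\mathbb E[x(y-z)]$. We show that $x(y-z)>0$ for each $\theta$. Exchanging $a$ and $b$ negates both factors, so assume $x>0$.

If $z>0$, SST along $c,a,b$ gives $y>z$. If $y<0$, SST along $a,b,c$ gives $-z>-y$. Otherwise $y>0>z$, since there are no ties. In every case $y>z$.

**Step 2: the payment factors.** Every function on $\{-1,1\}$ is affine. So each strategy satisfies $\mathbb E[R\mid S]=u+vS$ for some constant $u$ and the *slope*

$$v=\Pr[R=1\mid S=1]-\Pr[R=1\mid S=-1]\in[-1,1].$$

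Only truth-telling has slope $1$, and only flipping has slope $-1$.

Suppose that both peers use a strategy with coefficients $(u,v)$, and that $i$ uses one with coefficients $(u',v')$. The reports are independent given the signals, and $\mathbb E[S_j-S_k]=0$. Hence

$$\boxed{\ \mathbb E[M_i]=\mathbb E\big[(u'+v'S_i)\,v\,(S_j-S_k)\big]=v'v\,\Delta.\ }\tag{1}$$

Against truthful peers, agent $i$ earns $v'\Delta$, which is uniquely maximized by truth-telling. This proves part 1.

In a symmetric profile she earns $v^2\Delta\le\Delta$, with equality exactly when $v=\pm1$. This proves part 2. ∎

### Remarks

**Strictness after seeing the signal.** Each signal value has probability $1/2$, and a deviation may change the report at just one value. So truth-telling is also strictly optimal conditional on either signal.

**The symmetric equilibria.** The classification used in [1] is now a consequence. By (1), the unique best reply to a common slope $v\ne0$ has slope $\operatorname{sign}v$. If $v=0$, every reply earns zero. So the symmetric equilibria are exactly truth-telling, flipping, and the strategies that ignore the signal.

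**The inequality in Step 1 is a special case of the theorem.** Let $q$ be antisymmetric, tie-free and SST. Then so is $-q$, and the uniform prior on $\{q,-q\}$ is a Bayesian SST model with $\Delta=x(y-z)$. Every proof of Theorem 1 therefore establishes this inequality. The only further work in ours is identity (1).

## 4. The two companion theorems

Nothing in this section is needed for Theorem 1. The payment remains $M_i=R_i(R_j-R_k)$, with $i,j,k$ distinct.

### 4.1 Uniformly dominant signals

Now let the signals have any joint law on $\{-1,1\}$-valued vectors, with each signal taking both values with positive probability. In [1], $S_j$ *uniformly dominates* $S_k$ for $S_i$ if

$$w(s):=2\big(\Pr[S_j=s\mid S_i=s]-\Pr[S_k=s\mid S_i=s]\big)>0\qquad\text{for }s=\pm1.$$

**Theorem 2** (cf. [1, Theorem 3]). *If this holds for every agent and her peers, then both conclusions of Theorem 1 hold.*

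*Proof.* We have $\mathbb E[S_j-S_k\mid S_i]=S_i\,w(S_i)$. If the peers use a common strategy of slope $v$, then for any strategy of $i$,

$$\mathbb E[M_i]=v\,\mathbb E[R_i(S_j-S_k)]=\mathbb E[vR_iS_i\,w(S_i)]\le\mathbb E[w(S_i)].$$

Since $w>0$, equality holds exactly when $vR_iS_i=1$ almost surely. This means that all three agents tell the truth or all three flip. Both conclusions follow. ∎

### 4.2 Ising networks

Let the agents be the vertices of a finite simple graph $G$ of maximum degree $d$. The signals follow the Ising law

$$\Pr[\mathbf S=\mathbf s]\propto\exp\Big(\sum_{p\ell\in E(G)}\beta_{p\ell}\,s_ps_\ell\Big),\qquad\beta_{p\ell}\ge0.$$

The peers of agent $i$ are a neighbor $j$ and a non-neighbor $k\neq i$. Let $\underline\beta$ and $\overline\beta$ be the smallest and largest couplings, and put $\tau=\tanh\underline\beta$ and $t=\tanh\overline\beta$.

Theorem 2 of [1] gives symmetric strong truthfulness when

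$$e^{2\underline\beta}>\rho^d,\qquad\text{where}\quad\rho=\frac{e^{2(d+1)\overline\beta}+1}{e^{2\overline\beta}+e^{2d\overline\beta}}.\tag{2}$$

Its proof uses Griffiths' inequality [7], Weitz's self-avoiding-walk tree [10], and a recursion on trees. We replace all three by the formula for deleting one edge.

**Theorem 3.** *Both conclusions of Theorem 1 hold if*

$$\tau>(2d-1)t^2.\tag{3}$$

*Moreover, (2) implies (3).*

The correlation estimates below are of a classical kind, going back to Griffiths [7] and Fisher [8]. For equal couplings with $\tanh\beta<1/(2d)$, Bento and Montanari [9] already observed that correlations separate edges from non-edges. I claim only the short derivation and its consequence for the mechanism.

*Proof.* The Ising law is invariant under negating all signals, so every signal has mean zero. Thus Step 2 applies unchanged, and it suffices to show that $\mathbb E[S_iS_j]>\mathbb E[S_iS_k]$.

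For a spanning subgraph $H$ of $G$, let $C_H(p,r)$ be the mean of $S_pS_r$ in the Ising model on $H$ with the inherited couplings. For an edge $e=p\ell$ of $H$, put $t_e=\tanh\beta_e$. The factor $\exp(\beta_es_ps_\ell)$ is proportional to $1+t_es_ps_\ell$. Therefore

$$C_H(p,r)=\frac{C_{H-e}(p,r)+t_e\,C_{H-e}(\ell,r)}{1+t_e\,C_{H-e}(p,\ell)}.\tag{4}$$

Also $C_H(p,p)=1$, and $C_H(p,r)=0$ if $p\ne r$ and $p$ is isolated in $H$. Induction on the number of edges now shows that every $C_H(p,r)$ is nonnegative.

*Neighbors.* Apply (4) with $p=i$ and $\ell=r=j$. Writing $\gamma=C_{G-e}(i,j)\ge0$, we get

$$C_G(i,j)=\frac{\gamma+t_e}{1+t_e\gamma}\ge t_e\ge\tau.$$

*Non-neighbors.* Let $m\le1$ be the maximum of $C_H(p,r)$ over all $H$ and all $p\ne r$. By (4), deleting an edge $p\ell$ lowers $C_H(p,r)$ by at most $t$ if $\ell=r$, and by at most $tm$ otherwise. Deleting the edges at $p$ one at a time brings this correlation to zero in at most $d$ steps. Since $i$ and $k$ are not adjacent, we obtain

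$$m\le t+(d-1)tm\qquad\text{and}\qquad C_G(i,k)\le dtm.$$

Condition (3) and $\tau\le t$ give $t<1/(2d-1)$. So $m\le t+\frac{d-1}{2d-1}m$, that is, $dm\le(2d-1)t$. Hence

$$C_G(i,k)\le(2d-1)t^2<\tau\le C_G(i,j),$$

as required.

*Condition (2) implies (3).* We have

$$e^{2\underline\beta}=\frac{1+\tau}{1-\tau},\qquad
\rho=\frac{\cosh((d+1)\overline\beta)}{\cosh((d-1)\overline\beta)}=\frac{1+t\tanh(d\overline\beta)}{1-t\tanh(d\overline\beta)}.$$

For $d=1$, condition (2) therefore says $\tau>t^2$, which is (3).

For $d\ge2$, we have $\tanh(d\overline\beta)\ge\tanh(2\overline\beta)=2t/(1+t^2)$, so $\rho\ge1+4t^2/(1-t^2)$. By (2) and Bernoulli's inequality,

$$\frac{2\tau}{1-t}\ge\frac{2\tau}{1-\tau}>\rho^d-1\ge\frac{4dt^2}{1-t^2}.$$

Thus $\tau(1+t)>2dt^2$. Since $\tau t\le t^2$, this gives (3). ∎

For equal couplings $\beta>0$, condition (3) reads $\tanh\beta<1/(2d-1)$. By contrast,

$$\ln\rho=\int_{(d-1)\beta}^{(d+1)\beta}\tanh\xi\,\mathrm d\xi\ge2\beta\tanh((d-1)\beta),$$

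so (2) forces $\tanh((d-1)\beta)<1/d$. The range of couplings covered thus grows from $O(1/d^2)$ to order $1/d$.
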